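# Cutting Simple Polygons into Small Pieces with Chords: Hardness of Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how few chords ("lasers") suffice to cut a polygon into pieces of bounded area. Arkin et al. proved that this problem is NP-hard for polygons with holes. For simple polygons with $r$ reflex vertices they gave an $O(\log r)$-approximation and left the complexity open. We prove that the problem is NP-hard already for simple polygons. We then show that the factor $O(\log r)$ cannot be replaced by any constant, unless NP has randomized quasi-polynomial-time algorithms. This holds even if the pieces may exceed the area bound by a constant factor.

## 1 Introduction

Tripwire lasers offer a way to locate a moving object indoors. The beams divide the floor plan into cells, and each crossing reveals which cell the object has entered. Small cells give accurate positions, while few lasers give a cheap installation. Arkin, Das, Gao, Goswami, Mitchell, Polishchuk and Tóth [4] turned this trade-off into a family of optimization problems. For cells of bounded area in a simple polygon, they obtained a constant approximation ratio with axis-parallel lasers, but only a logarithmic ratio with arbitrary directions. We show that a super-constant loss is unavoidable in the latter case.

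**Problem Formulation and Notation.** A *laser* in a polygon $P$ is a maximal segment whose relative interior lies in the interior of $P$. Removing a set of lasers from the interior of $P$ leaves connected *pieces*. Let $\mathrm{opt}(P,\delta)$ be the least number of lasers that leave only pieces of area at most $\delta$. We consider two problems from [4]:

- **Min-LaserArea:** given $P$ and $\delta$, find $\mathrm{opt}(P,\delta)$ such lasers.
- **MinArea:** given $P$ and $k$, place $k$ lasers to minimize the area of the largest piece.

We write $r$ for the number of reflex vertices of $P$, and BPQP for the class $\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$.

**Results.** All our polygons are simple, and lasers have arbitrary directions.

- Section 2 proves that both problems are NP-hard (Theorem 1). For these two problems, this settles the complexity question left open in [4].
- Section 3 constructs hard instances of covering points by lines in which no thin strip contains many points.
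- Section 4 proves our main result (Theorem 4): neither problem has a constant-factor approximation unless $\mathrm{NP}\subseteq\mathrm{BPQP}$. This remains true if the number of lasers and the area bound may both be exceeded by constant factors.

| | Arkin et al. [4] | This paper |
|---|---|---|
| Exact solution | NP-hard with holes | NP-hard for simple polygons |
| Min-LaserArea, simple polygons | $O(\log r)$-approximation | no $O(1)$-approximation* |
| MinArea, simple polygons | open | no $O(1)$-approximation* |

*Table 1: Entries with an asterisk assume $\mathrm{NP}\not\subseteq\mathrm{BPQP}$.*

We do not lower the bound $O(\log r)$, and the exact order of the best ratio remains open. We also do not know whether Theorem 4 holds under the weaker assumption $\mathrm{P}\ne\mathrm{NP}$.

**Related Previous Work.** The closest work is [4]. Its hardness proofs use a grid of corridors, which requires holes. Our reductions replace the corridors by lasers that any solution has to pay for.

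When cuts need not be chords, Abrahamsen and Rasmussen [2] give constant-factor approximations for partitioning a simple polygon into small pieces. For pieces that fit in a unit square, that problem is NP-hard [3] but has a PTAS [1]. Covering points by lines is NP-hard [11] and APX-hard [6].

Our source of hardness is a theorem of Guruswami and Lee [9]. Section 3 uses the transference principle of Green and Tao [8], in the duality form of Gowers [7] and Reingold et al. [12]; see [5] for its use with random sets. The subsampling step there follows an idea of Katz and Trevisan [10]. We prove the version that we need.

## 2 NP-Hardness in Simple Polygons

**Theorem 1.** *Min-LaserArea and MinArea are NP-hard for simple polygons.*

*Proof.* Covering points $p_i=(x_i,y_i)$ by the fewest lines is NP-hard in the strong sense [11], so we may assume that all numerators and denominators are polynomially bounded. After a linear map, the $x_i$ are distinct and so are the $y_i$. Choose a polynomially bounded integer $a\ge1$ such that the *slanted* lines, of slope $a$ through the points $(x_i,y_j)$ with $i\ne j$, miss every input point. Scale by a polynomial factor so that:

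- distinct coordinates differ by at least 10;
- slanted lines are at distance at least 10 from the input points;
- no line passes within distance 1 of three noncollinear input points.

**Construction.** Let $\Gamma$ be an axis-parallel rectangle of polynomial size that contains the points with a wide margin, and whose top side meets all slanted lines. The *forced* lines are the slanted lines, the lines $x=x_i\pm0.6$ and $y=y_i\pm0.6$, and further axis-parallel lines that make all other rows and columns of the grid at most $0.6$ wide. We arrange that no two forced lines meet on $\partial\Gamma$. The forced lines leave a square of area $1.44$ centered at each $p_i$. Every other cell in $\Gamma$ has area at most $0.72$.

For each forced line, attach to $\Gamma$ a *spike*: a thin parallelogram of area $2.1$ that the line bisects lengthwise. Horizontal spikes go on the left side, vertical ones on the bottom, and slanted ones on the top. Mark the part of area $2.05$ at the far end of each spike.

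For a sufficiently small width, of polynomial bit length, the spikes are disjoint and no spike's mouth meets another forced line. Moreover, a laser that meets a marked part stays within $0.01$ of the corresponding forced line inside $\Gamma$, and meets no other marked part. The union $P$ of $\Gamma$ and the $f$ spikes is a simple polygon.

**Equivalence.** Let $k^*$ be the least number of lines covering the points. We claim that $\mathrm{opt}(P,1)=2f+k^*$.

Each marked part is convex and has area more than 2, so it meets at least two lasers. These $2f$ lasers miss the squares of side $1.1$ centered at the $p_i$. Each such square must be crossed by another laser, and the squares crossed by one laser have collinear centers. This proves the lower bound.

Conversely, use the forced lines and an optimal line cover, and cut across each spike so that area 2 lies beyond the cut. Each spike yields two pieces of area 1 and two remnants of area $0.05$. A cell of $\Gamma$ absorbs at most four remnants, so its area stays below 1. The squares around the $p_i$ are halved by the line cover. ∎

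## 3 A Covering Problem with Well-Spread Points

For the rest of the paper, fix an integer $K\ge1$ and let $q=10^{12}K^2$. Let $\Phi$ be a 3SAT formula. Asymptotic notation refers to $|\Phi|\to\infty$, and hidden constants may depend on $K$.

**Theorem 2 (Guruswami and Lee [9]).** *For every $q\ge2$ and $\varepsilon>0$ there are $\gamma_0>0$ and a polynomial-time reduction from 3SAT to $2q$-uniform hypergraphs with the following properties. If $\Phi$ is satisfiable, the vertices can be colored with $q$ colors so that every edge contains all colors. Otherwise, every set containing an $\varepsilon$ fraction of the vertices contains at least a $\gamma_0$ fraction of the edges.*

Put $h=2q$, apply the theorem with $\varepsilon=1/4$, and let $V$ be the vertex set. We first bound the degrees. Sample $A|V|$ random edges, for a large constant $A$. Delete those that contain a vertex of degree more than $4hA$, and merge duplicates. Fewer than $|V|/4$ vertices have such a large degree.

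If $\Phi$ is unsatisfiable, Chernoff's bound and a union bound over subsets show that, with high probability, every set of $|V|/2$ vertices still contains at least $\gamma_0|V|/(8h)$ edges. If fewer edges remain in total, we declare $\Phi$ satisfiable. We may thus assume that the hypergraph $(V,E)$ has bounded degree and $|E|=\Theta(|V|)$. In the unsatisfiable case, every set of $|V|/2$ vertices contains $\gamma|E|$ edges, for a constant $\gamma>0$.

**Tracks.** Choose a constant $L$ with $h^2/L\le\gamma2^{-h-1}$, and set
$$\Lambda=qL,\qquad m=(2|V|)^{4L},\qquad \ell=\lceil\log_2m\rceil .$$
Let $\mathcal Z=(\Lambda\mathbb Z\times\mathbb Z)\cap[0,\Lambda m)^2$ and $J=\mathbb Z\cap[0,5\Lambda m)$. For real $\beta$, let $\varphi_\beta(u,v)=v+\beta u$. The *track* $(\beta,j)$, where $j\in J$, is the line $\varphi_\beta=j$, and $\beta$ is its *direction*. Define
$$B_1=\tfrac1L\mathbb Z\cap[1,2),\qquad B_2=\tfrac1L\mathbb Z\cap[3,4),\qquad B=B_1\cup B_2 .$$
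Every point of $\mathcal Z$ lies on one track of each direction $\beta\in B$. Note also that $\beta\Lambda$ is a multiple of $q$ for $\beta\in B$.

**Lemma 3.** *In randomized polynomial time we can choose a set $\mathcal C$ of $\Theta(m)$ tracks with directions in $B$, called candidates, and a set of targets in $\mathcal Z$, such that the following hold with probability $1-o(1)$.*

*(a) Every strip of width 1 contains $O(\ell^2)$ targets.*

*(b) If $\Phi$ is satisfiable, the candidates can be $q$-colored so that every target lies on two candidates of each color, one with direction in $B_1$ and one with direction in $B_2$.*

*(c) If $\Phi$ is unsatisfiable and $X\subseteq\mathcal C$ has size at most $|\mathcal C|/100$, then $\Omega(m\ell^2)$ targets lie on no track of $X$.*

*Proof.* Label the tracks with directions in $B$ independently. The label is $\bot$ with probability $1/2$, and is otherwise a uniform vertex of $V$. The candidates are the tracks labeled by vertices, so $|\mathcal C|=(1+o(1))L|J|$ with high probability.

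A labeling $\pi:B\to V\cup\{\bot\}$ is a *pattern* if, for $i=1,2$, exactly $h$ directions of $B_i$ receive vertices and these vertices form an edge. A point of $\mathcal Z$ is *good* if the labels of its tracks form a pattern. This has probability $p=\Theta(|V|^{2-2h})\ge m^{-1/2}$. Make each good point a target independently with probability $\ell^2/(pm)$. Property (b) follows by giving each candidate the color of its label.

**Proof of (a).** A strip of width 1 contains $O(m)$ points of $\mathcal Z$. For all directions of $B$ except at most one, each track contains $O(1)$ of these points. Condition on the labels in the exceptional direction. Since degrees are bounded and $|E|=\Theta(|V|)$, each point is still good with probability $O(p)$.

The points of the strip split into $O(1)$ classes such that, within each class, the events of being a target are independent. By Chernoff's bound the strip contains $O(\ell^2)$ targets, except with probability $e^{-\Omega(\ell^2)}$. Strips determine only polynomially many subsets of $\mathcal Z$, so (a) follows.

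**Dense models.** For a label $a$, let $\nu_{\beta,a}:J\to[0,2|V|]$ be the indicator of the tracks $(\beta,j)$ labeled $a$, divided by the probability of $a$. With high probability all these functions have mean $1+o(1)$. For functions $f_\beta$ on $J$, put
$$T\big((f_\beta)_{\beta\in B}\big)=\mathbb E_{z\in\mathcal Z}\prod_{\beta\in B}f_\beta(\varphi_\beta(z)).$$
Fix $\beta$. Then $T=5\langle f_\beta,D\rangle$, where the inner product is an average over $J$ and
$$D(j)=\frac1m\sum_{z\in\mathcal Z:\ \varphi_\beta(z)=j}\ \prod_{\beta'\ne\beta}f_{\beta'}(\varphi_{\beta'}(z)).$$
This sum has at most $m$ terms, and they involve disjoint sets of tracks.

Let $\mathcal D$ be the family of all such $D$ in which each $f_{\beta'}$ is nonnegative and bounded pointwise by $1$ or by some $\nu_{\beta',a}$. This family does not depend on the labels in direction $\beta$. Since $(2|V|)^{2L}=m^{1/2}$, Chernoff's bound shows that with high probability $D\le2$ for all $D\in\mathcal D$.

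We claim that, with high probability, for every $a$ and every $f$ with $0\le f\le\nu_{\beta,a}$ there is $g:J\to[0,1]$ such that
$$\mathbb E g\ge\mathbb E f-o(1),\qquad \langle g,D\rangle\le\langle f,D\rangle+o(1)\quad\text{for all }D\in\mathcal D.\tag{1}$$

To prove this, put $b=m^{1/(2L)}=4|V|^2$. Given $D\in\mathcal D$, replace each $f_{\beta'}$ by $b$ times the indicator of a random set that contains $j$ with probability $f_{\beta'}(j)/b$. The new value $D(j)$ has the old value as its mean, and is a sum of independent terms of size at most $1/b$. So, for some outcome, all the random sets have size $O(m/b)$ and $D$ changes by at most $1/\ell$ everywhere.

Hence $\mathcal D$ is uniformly approximated within $1/\ell$ by a family of $\exp(O(\ell m/b))$ functions. A convex combination can be approximated by averaging $O(\ell^3)$ random terms. Thus $\mathrm{conv}(\mathcal D\cup\{-1\})$ is approximated within $2/\ell$ by $\exp(O(\ell^4m/b))$ bounded functions.

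For each of these functions $\psi$, let $\psi^-=\max(-\psi,0)$. Now reveal the labels in direction $\beta$. Bernstein's inequality gives $\langle\nu_{\beta,a}-1,\psi^-\rangle\le1/\ell$, except with probability $\exp(-\Omega(m/(\ell^2|V|)))$. The union bound applies because $\ell^6=o(|V|)$. Consequently $\langle\nu_{\beta,a}-1,\psi^-\rangle\le O(1/\ell)$ on the whole convex hull.

For any $\psi$ in the hull, the indicator $g$ of $\{\psi<0\}$ satisfies $\langle g-f,\psi\rangle\le\langle\nu_{\beta,a}-1,\psi^-\rangle$. The minimax theorem now gives one $g$ that works for all $\psi$. This proves (1).

**Proof of (c).** Given $X$, obtain $f_{\beta,a}$ from $\nu_{\beta,a}$ by setting it to zero on $X$, and let $g_{\beta,a}$ be given by (1). All patterns are equally likely. So the fraction of points of $\mathcal Z$ that are good and avoid $X$ equals $p\,\mathbb E_\pi T((f_{\beta,\pi(\beta)})_\beta)$.

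By (1), replacing the $f$'s by the $g$'s, one direction at a time, increases $T$ by at most $o(1)$. For uniform $z$, each value of $\varphi_\beta(z)$ has probability at most $5/|J|$. Since $\mathbb E g_{\beta,\bot}\ge1-o(1)$, we may also replace each $g_{\beta,\bot}$ by 1, with error $o(1)$.

For $a\in V$, let $G_i(z,a)$ be the average of $g_{\beta,a}(\varphi_\beta(z))$ over $\beta\in B_i$. Then
$$\mathbb E_{z,a}\big[(1-G_1)+(1-G_2)\big]\le\frac{10|X|}{L|J|}+o(1)<\frac18 .$$
By Markov's inequality, for at least half of the points $z$, at least half of the vertices $a$ satisfy $G_1,G_2\ge1/2$. These vertices contain $\gamma|E|$ edges.

A random pattern places a random edge injectively into $B_i$, independently for $i=1,2$. Fix such a point $z$. If the vertices of the edge were placed independently, the expected product of the $g$'s over $B_i$ would be at least $\gamma2^{-h}$. Requiring an injective placement loses at most $h^2/L$. Therefore
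$$\mathbb E_\pi T\ge\tfrac12(\gamma2^{-h-1})^2-o(1).$$
So $\Omega(pm^2)$ good points avoid $X$. Of these, $\Omega(m\ell^2)$ become targets, except with probability $e^{-\Omega(m\ell^2)}$. There are only $2^{O(m)}$ sets $X$, which proves (c). ∎

## 4 Inapproximability in Simple Polygons

**Theorem 4.** *For every integer $K\ge1$, there is a randomized quasi-polynomial-time algorithm that maps a 3SAT formula $\Phi$ to a simple polygon $P$, a rational $\delta$, and a quasi-polynomially bounded integer $k$, such that with probability $1-o(1)$:*

- *if $\Phi$ is satisfiable, then $\mathrm{opt}(P,\delta)\le k$;*
- *if $\Phi$ is unsatisfiable, then $\mathrm{opt}(P,K\delta)>Kk$.*

*Hence neither Min-LaserArea nor MinArea has a constant-factor approximation for simple polygons unless $\mathrm{NP}\subseteq\mathrm{BPQP}$, even in time polynomial in the input size and the number of lasers.*

**Overview.** The polygon is a tree of rooms. Each room contains a copy of the targets of Lemma 3. Subpolygons attached to its left wall play the role of the spikes of Section 2: they need lasers, and those lasers can enter the room only in prescribed directions.

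Two kinds of lasers enter a room. *Main* lasers cut everything except small squares around the targets. *Flexible* lasers cut these squares when $\Phi$ is satisfiable. When $\Phi$ is unsatisfiable, the squares force additional lasers.

The main lasers outnumber the flexible ones by a polylogarithmic factor. We make their cost negligible by sending the same main lasers through a long sequence of rooms. The resulting polygon then supplies the flexible lasers for the next round of the construction. Each round adds a constant to the gap.

### 4.1 Modules and Gadgets

A *module* is a simple polygon $H\subseteq[-2,0]\times[-1,1]$ that meets the line $x=0$ in a single edge, its *door*. It comes with a threshold $\delta_H$ and a *marked set* contained in $H\cap\{x\le-\ell^{-4}\}$. A line through the marked set and the door has slope at most $2\ell^4$ in absolute value.

A *cutting* of $H$ is a set of segments, with relative interiors inside $H$, that leaves only pieces of area at most $\delta_H$. We count the door as one more segment. An *outlet* is a segment of slope in $[-1,1]$ that ends in the relative interior of the door. If $H$ is glued to another polygon along its door, every segment of a cutting extends to a laser.

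We say that $H$ *needs* $U$ lasers if the following holds. In $H$, and in any simple polygon obtained by such a gluing, every set of lasers that leaves only pieces of area at most $K\delta_H$ contains at least $U$ lasers meeting the marked set.

A *gadget* of *strength* $\zeta$ and *complexity* $\Sigma$, where $\Sigma\ge m$ is an integer, is a module $G$ with an integer $M$. We require that $M$, $1/\delta_G$ and the bit size of $G$ are at most $\Sigma$, and that the following hold.

- If $\Phi$ is satisfiable, there are $M$ intervals of length $1/\Sigma$ in $[-1,1]$, called *slots*, with this property: for every choice of one slope in each slot, $G$ has a cutting consisting of $M$ outlets with these slopes and $o(M)$ other segments.
- If $\Phi$ is unsatisfiable, $G$ needs $(\zeta-o(1))M$ lasers.

Slots may overlap, and the reduction does not need to know them.

**Lemma 5.** *There is a constant $c>0$ such that a gadget of strength $\zeta\le2K$ and complexity $\Sigma$ can be turned into a gadget of strength $\zeta+c$ and complexity $\Sigma^{O(\ell^{32})}$, in time $\Sigma^{O(\ell^{32})}$.*

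Fix such a gadget $G$, and put
$$d=\Sigma^{48},\qquad S=\ell^{16},\qquad N_i=d^{\,i+1},\qquad \delta_i=(2S/N_i)^2 .$$
We build modules $H_i$ with thresholds $\delta_i$ and the following two properties.

**(Y)** If $\Phi$ is satisfiable, there are $M_i$ slots of length at least $1/N_i$ such that, for every choice of slopes in them, $H_i$ has a cutting consisting of:

- $M_i$ *flexible* outlets with the chosen slopes;
- $N_i$ *main* outlets, whose slopes are the midpoints of $N_i$ equal parts of $[-1,1]$, and whose heights at the door, listed by slope, have total variation at most $m^2$;
- at most $W_i$ other segments.

**(N)** If $\Phi$ is unsatisfiable, $H_i$ needs $U_i$ lasers.

Let $H_0=[-1/d,0]\times[-1/d,1/d]$, with empty marked set and all main outlets ending at the origin. Then $M_0=U_0=0$ and $W_0=1$.

**Lemma 6.** *For $i\ge1$, we can build $H_i$ from $d$ copies of $H_{i-1}$ and $F_i/M$ copies of $G$, where $F_i=\Theta(\ell^{-31}N_i)$, so that*
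$$M_i=dM_{i-1}+F_i,\qquad W_i=dW_{i-1}+o(F_i),\qquad U_i=dU_{i-1}+(\zeta+c-o(1))F_i .$$
*The constant $c>0$ depends only on $K$, and the error terms are uniform in $i$.*

The next three subsections prove Lemma 6.

### 4.2 Construction of a Room

Write $N=N_i$ and $F=F_i$, and let
$$s=2S/N,\qquad \delta=S\delta_i=(\ell^8s)^2,\qquad w=d^{-1/3},\qquad R=\ell^3 .$$
We build a polygon with threshold $\delta$ and obtain $H_i$ by applying $(x,y)\mapsto(x-1,y/S)$. The *room* is
$$\Gamma=\{(x,y):\ -w\le x\le1,\ |y|\le\max(10,\ Sx-8+1/m)\}.$$
Its right side is the new door. Its *core* is the triangle $\{x\le1,\ |y|+8\le(8+17/R)x\}$.

**Attaching a module.** A copy of a module $H$ with *apex* $(0,b)$, *axis slope* $a$ and *spread* $\theta$ is its image under
$$x'=\lambda x-w,\qquad y'=b+ax'+\lambda\theta y,\qquad\text{where }\lambda^2\theta\,\delta_H=\delta .$$
Its door lies on the left side of $\Gamma$, and its threshold becomes $\delta$. A line through the door of $H$ at height $\psi$ with slope $\sigma$ becomes a line with
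$$\text{slope }a+\theta\sigma\quad\text{and height }b+\lambda\theta\psi+w\theta\sigma\text{ at }x=0.\tag{2}$$
We will always have $\lambda\le d^{-1/2}$.

Call a line *emitted* by the copy if it extends an outlet, or a laser that joins the marked set to the door. By (2), an emitted line has slope within $2\ell^4\theta$ of $a$, and it passes within $3\ell^4w\theta$ of the apex.

**The chart.** Put $\omega=1/(2R\Lambda m)$. For $x>0$, use the projective coordinates
$$u=\frac1\omega\Big(\frac1x-1-\frac1{2R}\Big),\qquad v=\frac y{\omega x}.$$
The area element is $x^3\omega^2\,du\,dv$. The line from $(0,-\beta)$ to a point $z$ has slope $\beta(1+\frac1{2R})+\omega\varphi_\beta(z)$. So tracks of direction $\beta$ are lines through $(0,-\beta)$.

For an apex $(0,-\beta)$, the *value* of a slope is the value of $\varphi_\beta$ on the line through the apex with that slope. On an emitted line, for $1/2\le x\le1$, the function $\varphi_\beta$ differs from the value of the line's slope by at most $6\ell^4w\theta/\omega$.

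Place the targets according to the chart. They satisfy $\frac1{2R}\le\frac1x-1<\frac1R$ and $0\le y/x<\frac1{2R}$, so they lie in the core. Let
$$\rho=\ell^{-4},\qquad\alpha=10^{-5}.$$
Around each target, take two axis-parallel squares in the chart: the *outer square* of half-side $\rho/10$, and the *inner square* of half-side $\alpha\rho$. The marked set of $H_i$ is the union of the inner squares and the marked sets of all attached copies.

**Lemma 7.** *In randomized polynomial time, and with probability $1-o(1)$, we can find $\beta_1,\dots,\beta_{\ell^2}\in[5,6]$, pairwise $\Omega(\ell^{-2})$ apart, with the following property. For every point $z$ of the core outside the outer squares, some $\beta_j$ satisfies $|\varphi_{\beta_j}(z)-\varphi_{\beta_j}(t)|\ge9\alpha\rho$ for all targets $t$.*

*Proof.* The core has diameter $O(m)$ in the chart. It suffices to obtain the bound $10\alpha\rho$ for the polynomially many points $z$ of a grid of spacing $\alpha\rho/10$ that are at distance at least $\rho/20$ from all targets. Distances are in the maximum norm.

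A target $t$ violates this bound for a set of $\beta\in[5,6]$ of measure at most $240\alpha\rho/\|z-t\|$. For the nearest target, this is less than $1/8$. All other targets are at distance at least $1/2$. By Lemma 3(a), only $O(\ell^2D)$ targets lie within distance $D\ge1/2$ of $z$. So the other targets contribute $O(\rho\ell^3)=o(1)$ in total, and the bad values of $\beta$ have measure at most $1/4$.

Divide $[5,6]$ into $\ell^2$ equal parts, and choose $\beta_j$ uniformly in the first half of the $j$th part. The probabilities that $\beta_j$ is bad average at most $1/2$, so all are bad with probability at most $2^{-\ell^2}$. Take a union bound over $z$. Rounding to multiples of $m^{-2}$ changes the differences by $o(\rho)$. ∎

These directions are chosen once and used in every room.

**Main copies.** Divide $[-S,S]$ into $d$ equal intervals. For each midpoint $a$, attach a copy of $H_{i-1}$ with axis slope $a$ and spread $S/d$; this gives $\lambda=d^{-1/2}$. Choose its apex as follows.

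1. If $a\ge8+16/R$, use $(0,-8)$. If $a\le-8-16/R$, use $(0,8)$.
2. If $|a-\beta_j|\le20/R$, and the value of $a$ at $(0,-\beta_j)$ is at least $8\alpha\rho$ away from $\varphi_{\beta_j}(t)$ for all targets $t$, use $(0,-\beta_j)$. At most one $j$ qualifies.
3. Otherwise, use $(0,8)$ if $a\ge0$, and $(0,-8)$ if $a<0$.

No line emitted by a main copy meets an inner square. In case 1, the targets are seen from the apex at slopes of absolute value at most $8+8.5/R$. In case 2, $\varphi_{\beta_j}$ deviates by at most $7\alpha\rho$ on an inner square and by $o(\rho)$ on an emitted line. In case 3, emitted lines stay far above or far below the core.

**Gadget copies.** Define three lengths in the chart:
$$\mu=\frac{\sqrt\delta}{10\omega},\qquad\kappa=\Sigma^2M\mu,\qquad\tau=\frac\kappa{200\Lambda}.$$
Since $N\ge d^2$, we have $\mu\le1/d$. A *screen* is a track with direction in $\{0,\frac1\Lambda,\frac2\Lambda,\frac3\Lambda\}$. Every target lies on one screen of each of these four directions.

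The *offset* of a point from the track $(\beta,j)$ is $\varphi_\beta-j$, and the offset of a slope is its value minus $j$. For each candidate and each screen $(\beta,j)$, attach copies of $G$ with apex $(0,-\beta)$ as follows.

- **Candidate.** The axis slopes have as offsets all multiples of $qM\mu$ in $[-\rho,\rho]$. The spread satisfies $2\le\theta/(\omega\Sigma q\kappa)\le8$.
- **Screen.** The axis slopes have as offsets all multiples of $M\mu/\Lambda$ in $[-\rho,\rho]$ at distance at least $6\tau$ from $\kappa\mathbb Z$. The spread satisfies $2\le\theta\Lambda/(\omega\Sigma M\mu)\le8$.

In each case, choose $\theta$ in its range so that $\lambda$ is a power of 2. All coordinates are then rational. Also $\lambda^2=O(\Sigma\sqrt\delta)\le1/d$.

We have $\theta/\omega=O(\Sigma^4\mu)$ and $w=\Sigma^{-16}$. Hence, for $1/2\le x\le1$, an emitted line has these properties:

- its offset is constant up to $o(\mu)$;
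- its offset is within $o(\rho)$ of that of the axis slope;
- for a screen, its offset is within $o(\tau)$ of that of the axis slope.

Let $F$ be $M$ times the number of gadget copies, and let $F'$ be the part of $F$ that comes from candidates. Then
$$F'=(2+o(1))\frac{|\mathcal C|\rho}{q\mu}=\Theta(F),\qquad F=\Theta\Big(\frac{m\rho}\mu\Big)=\Theta(\ell^{-7}\delta^{-1/2})=\Theta(\ell^{-31}N).\tag{3}$$

**Simplicity.** Each copy lies within $O(wS)$ of its apex, so copies with different apexes are disjoint. A copy lies in $x\le-w$, within vertical distance $\lambda\theta$ of its axis. Two axes through the same apex whose slopes differ by $\sigma$ are at least $w\sigma$ apart there. For such copies $\theta/\sigma\le8\Sigma^3$, whereas $\lambda/w\le\Sigma^{-8}$, so they are disjoint too.

Thus $H_i$ is a simple polygon, and it satisfies the definition of a module. By (2), every outlet of a copy extends through the interior of $\Gamma$ to an outlet of $H_i$.

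### 4.3 The Satisfiable Case

We use the cuttings of all copies and extend their outlets across $\Gamma$. The doors of the copies are cut, so only pieces in $\Gamma$ remain to be considered. The slots of the main copies become slots of $H_i$, shorter by a factor $d$.

**Outside the outer squares.** The main outlets of the main copies have slopes equally spaced by $s$ in $[-S,S]$. A *run* is a maximal sequence of consecutive main outlets with the same apex. By (2) and (Y), the variation of their heights at $x=0$, summed over all runs, is at most
$$d\cdot\frac Sd\big(d^{-1/2}(m^2+2)+4w\big)\le\frac1m .$$
There are $O(m\ell^2)$ targets, and hence $O(m\ell^4)$ runs. So the total variation of the heights at the new door is at most $m^2$, as (Y) requires.

Suppose two consecutive outlets of a run differ in height by $g$ at $x=0$. Insert $\lfloor g/s\rfloor$ segments parallel to one of them, over $0\le x\le1$, with equally spaced heights in between. This uses at most $1/(ms)$ segments in total. Consecutive segments of a run are now within vertical distance $2s$.

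Add $O(s/\delta)$ vertical segments with spacing at most $\delta/(2s)$ over $0\le x\le1$, including $x=0$ and $x=1/2$. A piece in $x>0$ that lies above the first outlet of a run and below its last outlet lies between two consecutive segments of that run. It therefore has area at most $\delta$.

Next, cut off three parallelograms: the rectangular left part of $\Gamma$, of area $O(1/S)$, and the strips of vertical width $2/m$ along its two slanted sides. A grid of $O((S\delta)^{-1/2})$ segments cuts each into pieces of area at most $\delta$.

Every remaining point outside the core lies between the first and last outlets of one of the two runs from case 1. Now take a core point $z$ outside the outer squares, with $\beta_j$ given by Lemma 7. It is seen from $(0,-\beta_j)$ at a slope within $17/R$ of $\beta_j$. All main copies whose axis slopes have values within $\alpha\rho/2$ of $\varphi_{\beta_j}(z)$ use this apex. So $z$ also lies between the first and last outlets of a run.

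In total we have added $O(\ell^{-8}\delta^{-1/2})$ segments, which is $o(F)$ by (3).

**Choosing the new slots.** Color the candidates with $0,\dots,q-1$ as in Lemma 3(b). The *bins* of a candidate of color $\chi$ are the offset intervals $\kappa[n-\frac12,n+\frac12]$ with $n\equiv\chi\pmod q$.

Every slot of a copy on this candidate has offset length at least $2q\kappa$, so it contains a bin. Assign it to the first bin it contains. Advancing by $\Sigma^2$ copies shifts all slots by $q\kappa$. Hence every bin in $[-3\rho/4,3\rho/4]$ receives exactly $\Sigma^2M=\kappa/\mu$ slots. Divide the bin into intervals of length $\mu$, and shrink each of these slots to a different one of them.

For a screen, apply the same argument to the intervals between consecutive multiples of $M\mu/\Lambda$. Each such interval in $[-3\rho/4,3\rho/4]$ at distance at least $6.5\tau$ from $\kappa\mathbb Z$ receives $M$ slots. Shrink them to intervals of length $\mu/\Lambda$ that tile it.

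Leave all other slots unchanged. This gives $F$ new slots, each of length at least $\omega\mu/(\Lambda S)\ge1/N$ in $H_i$. Choose arbitrary slopes in them.

**Inside an outer square.** Let $z=t+(u,v)$ lie in the outer square of a target $t$. Its offsets from the candidates and screens through $t$ are at most $\rho/2$ in absolute value.

If such an offset is at least $7\tau$ from $\kappa\mathbb Z$ on a screen, that screen has outlets on both sides of $z$ within offset distance $4\mu/\Lambda$. If this happens for two screens, the piece containing $z$ has chart area at most $(8\mu/\Lambda)^2\Lambda\le64\mu^2$.

Otherwise it fails for three of the four screens, and hence for two consecutive ones, with directions $e/\Lambda$ and $(e+1)/\Lambda$. There are then integers $n,n'$ such that
$$|v+eu/\Lambda-\kappa n|\le7\tau,\qquad|u/\Lambda-\kappa n'|\le14\tau .$$
For every $\beta\in B$, the offset $v+\beta u$ is therefore within $7\tau+56\Lambda\tau<0.4\kappa$ of $\kappa(n+(\beta\Lambda-e)n')$. Since $q$ divides $\beta\Lambda$, the integer in this expression is congruent to $n-en'$ modulo $q$, whatever $\beta$ is.

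The target lies on two candidates of that color, with directions in $B_1$ and $B_2$. Both have outlets on each side of $z$ within offset distance $4\mu$. Their directions differ by at least 1, so the piece again has chart area at most $64\mu^2$.

In both cases the true area is at most $64\omega^2\mu^2<\delta$. Each gadget copy uses $o(M)$ segments besides its $M$ outlets. This proves (Y) with the stated $M_i$ and $W_i$.

### 4.4 The Unsatisfiable Case

Consider lasers that leave only pieces of area at most $K\delta$. A laser is *owned* by a copy if it meets that copy's marked set. No laser has two owners: a segment with both endpoints in $x<-w$ cannot reach the door of a copy. Call a laser *free* if it has no owner and meets an inner square.

The main copies own at least $dU_{i-1}$ lasers, and each gadget copy owns at least $(\zeta-o(1))M$. Let $Y$ be the number of lasers owned by copies on candidates. If $Y\ge4KF'$, then $Y\ge\zeta F'+2KF'$, and the required bound follows from $F'=\Theta(F)$. So assume $Y<4KF'$. It suffices to find $\Omega(F)$ free lasers.

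**Test squares.** Choose a random vector in the chart,
$$\Delta=(\Lambda\kappa n+\xi,\ \kappa n'+\xi').$$
Here $n,n'$ are uniform integers subject to $|\Lambda\kappa n|,|\kappa n'|\le\alpha\rho/2$. The numbers $\xi$ and $\xi'$ are uniform in $[-\Lambda\tau,\Lambda\tau]$ and $[-\tau,\tau]$, respectively. All four are independent.

The *test square* of a target $t$ is the axis-parallel square of side $11\sqrt K\mu$ centered at $t+\Delta$. It lies in the inner square, and its true area is $(1.21-o(1))K\delta$. So some laser crosses it. We examine each kind of laser in turn.

**Main copies and screens.** Lasers owned by main copies miss the inner squares. A laser owned by a gadget copy can meet an inner square only if its target lies on the copy's track, because parallel tracks differ by at least 1 in value.

On a test square, the offset from each screen through its target is within $4\tau+o(\tau)$ of $\kappa\mathbb Z$. Lasers owned by copies on that screen have offsets at least $6\tau-o(\tau)$ from $\kappa\mathbb Z$. So they miss all test squares.

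**Candidates.** Call a candidate *active* if a laser owned by one of its copies meets a test square. For a given laser on a candidate of direction $\beta$, this requires $\varphi_\beta(\Delta)$ to lie in a fixed interval of length $60\sqrt K\mu$. The interval is the same for all targets on the candidate, since the laser's offset is constant up to $o(\mu)$.

Condition on $n$ and $\xi'$. The term $\beta\xi$ has density at most $100/\kappa$ and support of length less than $\kappa$. The term $\kappa n'$ takes $(1+o(1))\alpha\rho/\kappa$ equally likely values. Hence $\varphi_\beta(\Delta)$ has density at most $101/(\alpha\rho)$.

By (3) and the choice $q=10^{12}K^2$, the expected number of active candidates is at most
$$4KF'\cdot\frac{6060\sqrt K\,\mu}{\alpha\rho}\le\frac{5\cdot10^9K^{3/2}}q\,|\mathcal C|\le\frac{|\mathcal C|}{200}.$$
With probability at least $1/2$, at most $|\mathcal C|/100$ candidates are active. In that event, Lemma 3(c) gives $\Omega(m\ell^2)$ test squares that meet no owned laser. Each of them is crossed by a free laser.

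**Free lasers.** A free laser is a segment in the chart, so by Lemma 3(a) it meets $O(\ell^2)$ inner squares. The vector $\Delta$ has density $O(\rho^{-2})$ in a square of side $O(\rho)$. Thus the laser meets each of the corresponding test squares with probability $O(\mu/\rho)$.

Comparing expectations shows that there are $\Omega(m\rho/\mu)=\Omega(F)$ free lasers. This proves (N) and completes the proof of Lemma 6. ∎

### 4.5 Putting Everything Together

*Proof of Lemma 5.* Let $I=\ell^{32}$. The recurrences of Lemma 6 give
$$M_I=\sum_{i=1}^Id^{\,I-i}F_i=\Theta(\ell N_I),\qquad W_I=o(M_I),\qquad U_I=(\zeta+c-o(1))M_I .$$
The $N_I$ main outlets now number $o(M_I)$, so we count them among the other segments. The bit size of $H_I$ and the numbers $M_I$, $N_I$ and $1/\delta_I$ are all at most $\Sigma^{O(\ell^{32})}$. After shrinking the slots to the required length, $H_I$ is a gadget of strength $\zeta+c$. ∎

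*Proof of Theorem 4.* Start with the rectangle $[-\frac12,0]\times[-\frac12,\frac12]$, with threshold 1, empty marked set and $M=m$. It is a gadget of strength 0 and complexity $m$. Apply Lemma 5 until the strength exceeds $2K$. This takes a constant number of rounds, so the final complexity and the running time are $2^{\ell^{O(1)}}$, which is quasi-polynomial in $|\Phi|$.

Let $P$ be the final gadget, with threshold $\delta$ and parameter $M$, and put $k=\lfloor3M/2\rfloor$. If $\Phi$ is satisfiable, then $\mathrm{opt}(P,\delta)\le(1+o(1))M\le k$. Otherwise, $\mathrm{opt}(P,K\delta)\ge(2K-o(1))M>Kk$. A $K$-approximation for either problem distinguishes these two cases. ∎
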